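# The exact worst-case rate of the center of gravity method in growing dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study cutting-plane methods for convex minimization and feasibility in dimension $n\to\infty$. The center of gravity method reaches accuracy $\varepsilon$ within about $2.18\,n\ln(1/\varepsilon)$ queries, because each cut retains at most a fraction $1-1/e$ of the volume. The standard lower bounds retain only one half. We show that $1-1/e$ is the true worst-case rate in high dimension, over arbitrarily long runs. Moreover, the center of gravity method is asymptotically minimax, with the exact constant, among all central-cut methods that are certain to remove a fraction $e^{-o(n)}$ of the volume at each step. This class includes methods based on centerpoints and approximate centroids. The lower bound is attained by one explicit piecewise linear function and holds for randomized methods.

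## 1. Introduction

Let $f:\mathbb R^n\to\mathbb R$ be a convex function, to be minimized over the cube $Q=[0,1]^n$, $n\ge2$. A cutting-plane method starts from $S_0=Q$. At step $t=0,1,\dots$ it queries a point $x_t\in S_t$, receives $f(x_t)$ and a subgradient $a_t$, and sets

$$
S_{t+1}=S_t\cap\{y:\langle a_t,y-x_t\rangle\le0\}.\tag{1}
$$

It stops if $a_t=0$. The center of gravity method of Levin [8] and Newman [12] takes $x_t$ to be the centroid of $S_t$. Grünbaum's inequality [6] states that every closed halfspace containing the centroid of a convex body contains at least a fraction $1/e$ of its volume. Hence this method satisfies

$$
\operatorname{vol}(S_{t+1})\le e^{-\lambda_0}\operatorname{vol}(S_t),\qquad \lambda_0=-\ln(1-1/e)=0.4586\ldots\tag{2}
$$

For a single cut, (2) is sharp as $n\to\infty$: cut off the tip of a cone, parallel to its base. What remains, however, is no longer a cone. It is therefore not clear that (2) can be nearly sharp throughout a run of $T\gg n$ cuts, in which every direction is cut many times. Nor is it clear whether a more central query point would do better. We answer both questions.

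### 1.1. Statement of problem

The *depth* of a point $x$ in a convex body $S$ is

$$
D(x;S)=\inf_{H\ni x}\frac{\operatorname{vol}(S\cap H)}{\operatorname{vol}(S)},
$$

where $H$ ranges over closed halfspaces. Call a method *$d$-deep* if $D(x_t;S_t)\ge d$ at every step. Equivalently, each query removes at least a fraction $d$ of the volume, whatever the answer. The choice of $x_t$ is otherwise arbitrary. It may be randomized and may depend on all earlier answers. The center of gravity method is $1/e$-deep.

For nonconstant $f$, the relative error after $T$ queries is

$$
\operatorname{err}_T=\frac{\min_{t<T}f(x_t)-\min_Qf}{\max_Qf-\min_Qf}.
$$

For $0<d\le1/e$, define the minimax error

$$
r_n(T,d)=\inf\ \sup\ E(\operatorname{err}_T).\tag{3}
$$

The infimum is over $d$-deep methods, and the supremum is over convex functions and subgradient oracles.

We also consider the feasibility problem. An unknown closed convex set $C\subseteq Q$ contains a translate of $\varepsilon Q$. The oracle either reports that $x_t\in C$, or returns $a_t$ with $\langle a_t,y-x_t\rangle<0$ for all $y\in C$, and then (1) is applied. Let $N_n(\varepsilon,d)$ be the least number of queries within which some $d$-deep method is certain to query a point of $C$.

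Our aim is to find the leading terms of $\ln r_n(T,d)$ and $N_n(\varepsilon,d)$, including their constants.

### 1.2. Overview of results

*Section 2: The center of gravity method.* We record the classical upper bounds that follow from (2).

*Section 3: A least favorable function.* We consider the largest coordinate plus a large multiple of the average coordinate. On this function, no method of subexponential depth improves on the exponent $\lambda_0$ by more than an arbitrarily small amount (Theorem 1).

*Section 4: Exact asymptotics.* The two bounds meet (Theorem 2). In particular, if $d_n=e^{-o(n)}$ and $d_n\le 1/e$, then

$$
N_n(\varepsilon,d_n)=\bigl(\lambda_0^{-1}+o(1)\bigr)\,n\ln(1/\varepsilon),\qquad \lambda_0^{-1}=2.1801\ldots,
$$

as $n\to\infty$ and $\varepsilon\to0$, at any relative speed. We also treat repeated centroid cuts, methods based on sampling, and arbitrary convex domains.

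All proofs are in the appendices.

### 1.3. Relationship to existing work

Nemirovski and Yudin [11] showed that $n\ln(1/\varepsilon)$ is the optimal order of complexity for small $\varepsilon$. Expositions are given by Bubeck [4] and Chewi [5]. Much subsequent work, such as that of Vaidya [13] and Jiang et al. [7], concerns the arithmetic cost of achieving this order. The constant $1/\lambda_0$ remains the one used in analyses of the center of gravity method; see, for example, Proposition E.12 of Loginov et al. [9].

The standard lower bounds use an adversary that retains half of the remaining region. This gives the constant $1/\ln2=1.44\ldots$ for feasibility. The closest work to ours is that of Basu and Oertel [2], who study the centerpoint method, which queries a point of maximal depth. Their upper bound is governed by the guaranteed depth, while their lower bound is a logarithm to base $2$. For Lebesgue measure in high dimension, this leaves the gap between the rates $1-1/e$ and $1/2$. We know of no earlier lower bound showing that the rate $1-1/e$ can be sustained. Our results close the gap for the center of gravity method, the centerpoint method, and every other method of subexponential depth.

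Two ingredients are borrowed. The function $\max_i y_i$ is a standard building block for lower bounds [4, 11]. Estimating the volume of a slice by independent exponentially tilted variables goes back to Cramér; Barvinok and Hartigan [1] develop it for polytopes. The new step is the addition of a large linear term, which makes old cuts recede from the bulk of $S_t$.

### 1.4. Assumptions on the method

The depth assumption is a real restriction. We do not determine the optimal constant among all cutting-plane methods. Our results show that any method with a better constant must sometimes query a point through which some cut removes only an exponentially small fraction of the volume.

Depth is measured in the sets (1), whose cuts pass through the query points. Function values may be used to choose $x_t$, but not to move the cuts further in. In the feasibility problem there are no function values, so this qualification does not arise.

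The numerical constants in our error terms have not been optimized, and the explicit bounds are informative only for large $n$.

## 2. The center of gravity method

The following bounds are classical [8, 11, 12]. We include the short proof in Appendix A.

**Proposition 1.** *The center of gravity method satisfies $\operatorname{err}_T\le e^{-\lambda_0T/n}$ for every convex $f$. It solves the feasibility problem within $\lambda_0^{-1}n\ln(1/\varepsilon)+1$ queries.*

Since this method is $d$-deep for all $d\le1/e$, the same bounds hold for $r_n(T,d)$ and $N_n(\varepsilon,d)$. The proof uses only (2), so it also applies to the centerpoint method.

## 3. A least favorable function

### 3.1. The construction

Write $\bar y=n^{-1}\sum_i y_i$. Fix $0<\delta\le1/20$ and put

$$
K=\frac8\delta,\qquad \lambda=\lambda_0+5\delta,\qquad \mu_t=\frac{e^{-\lambda t/n}}{K+1},\qquad \pi_n=52\,e^{-n\delta^3/10}.\tag{4}
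$$

Define

$$
f_\delta(y)=\max_{1\le i\le n}y_i+K\bar y.\tag{5}
$$

At $x$, the oracle returns the subgradient $e_i+(K/n)\mathbf 1$, where $i$ is the first index of a largest coordinate of $x$. The resulting cut is

$$
y_i+K\bar y\le f_\delta(x).\tag{6}
$$

On $Q$, the function $f_\delta$ has minimum $0$ and maximum $K+1$. Moreover,

$$
f_\delta(x)\ge(K+1)\bar x.\tag{7}
$$

Thus the relative error at $x$ is at least $\bar x$.

### 3.2. The lower bound

The main estimate says that if the earlier cuts have not moved in faster than the rate $\lambda$, then almost none of the volume lies below the current level.

**Proposition 2.** *Let $0<\mu\le1/(K+1)$ and $t\ge0$. For $j=1,\dots,t$, let $i_j\in\{1,\dots,n\}$ and $b_j\ge(K+1)\mu e^{\lambda j/n}$. Then the body*

$$
S=\{y\in Q:\ y_{i_j}+K\bar y\le b_j,\ j=1,\dots,t\}
$$

*satisfies*

$$
\operatorname{vol}(S\cap\{\bar y\le\mu\})\le\pi_n\operatorname{vol}(S).
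$$

Proposition 2 is proved in Appendix B. The indices $i_j$ may repeat, and the bound does not depend on $t$. An induction then gives the following result.

**Theorem 1.** *Suppose that $d>\pi_n$. Every run of a $d$-deep method on $f_\delta$ satisfies $\bar x_t>\mu_t$ for all $t\ge0$. Consequently, for all $T\ge1$,*

$$
\operatorname{err}_T\ge\frac\delta9\,e^{-(\lambda_0+5\delta)T/n},\qquad \operatorname{vol}(S_T)\ge\Bigl(\frac\delta9\Bigr)^ne^{-(\lambda_0+5\delta)T}.
$$

The function and its oracle do not depend on the method, which is why randomization does not help. By (7), the error bound also holds for every convex combination of $x_0,\dots,x_{T-1}$.

Here is an informal explanation of the constant; it is not used in the proofs. On the slice $\bar y=m$, most coordinates of a uniform point behave like independent exponential variables with mean $m$. A new cut truncates one of them near its mean. If $m$ decreases by a factor $e^{-\lambda/n}$ per step, then the term $K\bar y$ in (6) moves this truncation, after $j$ steps, to about $(1+K\lambda j/n)\,m$. For large $K$, the coordinate is thus nearly exponential again long before it is next cut.

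Raising $m$ increases the logarithm of the slice volume at rate $n/m$. It also tightens the old cuts, which decreases that logarithm at a rate of about

$$
\frac Km\sum_{j\ge1}\frac1{e^{1+K\lambda j/n}-1}\approx\frac{n}{m\lambda}\int_1^\infty\frac{dz}{e^z-1}=\frac nm\cdot\frac{\lambda_0}{\lambda}.
$$

The two effects balance exactly when $\lambda=\lambda_0$.

## 4. Exact asymptotics

### 4.1. Minimax error and query complexity

Proposition 1 and Theorem 1 give matching exponents.

**Theorem 2.** *Suppose that $0<\delta\le1/20$ and $52e^{-n\delta^3/10}<d\le1/e$.*

*(a) For all $T\ge1$,*

$$
\frac\delta9\,e^{-(\lambda_0+5\delta)T/n}\le r_n(T,d)\le e^{-\lambda_0T/n}.
$$

*(b) For all $0<\varepsilon<1$,*

$$
\frac{n}{\lambda_0+5\delta}\ln\frac{\delta}{9\varepsilon}\le N_n(\varepsilon,d)\le\frac n{\lambda_0}\ln\frac1\varepsilon+1.
$$

**Corollary 1.** *Suppose that $d_n\le1/e$ and $\ln(1/d_n)=o(n)$. Then*

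$$
\lim_{\substack{n\to\infty\\ T/n\to\infty}}r_n(T,d_n)^{n/T}=1-\frac1e,\qquad \lim_{\substack{n\to\infty\\ \varepsilon\to0}}\frac{N_n(\varepsilon,d_n)}{n\ln(1/\varepsilon)}=\frac1{\lambda_0}.
$$

*The same limits hold for the worst-case error and the worst-case number of queries of the center of gravity method and of the centerpoint method.*

In particular, replacing the centroid by a point of maximal depth does not improve the worst-case rate, although it is the best choice for reducing volume in a single step.

### 4.2. Repeated centroid cuts

The lower bound has a purely geometric form. Let $\rho_n$ be the supremum of $\limsup_{T\to\infty}\operatorname{vol}(S_T)^{1/T}$ over all sequences (1) in which $x_t$ is the centroid of $S_t$ and $a_t\ne0$.

**Corollary 2.** *For $n\ge80^3$,*

$$
(1-1/e)\exp(-20n^{-1/3})\le\rho_n\le1-1/e.
$$

Thus the dimension-free constant in Grünbaum's inequality cannot be improved by averaging over successive cuts.

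### 4.3. Methods based on sampling

Bertsimas and Vempala [3] replace the centroid by an average of random points of $S_t$. Such an average need not be deep with probability one. However, Proposition 2 concerns a single halfspace, so it applies directly to the sample.

**Proposition 3.** *Suppose that $x_t$ lies in the convex hull of $M$ random points, each of which is uniformly distributed on $S_t$ conditionally on the past. On $f_\delta$, both bounds of Theorem 1 hold at time $T$ with probability at least $1-MT\pi_n$.*

The $M$ points need not be independent. For fixed $\delta$, the failure probability tends to zero whenever $MT=e^{o(n)}$.

### 4.4. Other domains

The cube plays no special role in the leading constant. Let $G\subset\mathbb R^n$ be any convex body, and start (1) from $S_0=G$.

**Proposition 4.** *Let $d>\pi_n$, and fix a deterministic $d$-deep method for feasibility in $G$. There is $c_0>0$, not depending on $\varepsilon$, with the following property. For every $0<\varepsilon<c_0$, some convex target in $G$ containing a Euclidean ball of radius $\varepsilon$, together with some separation oracle, requires at least*

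$$
\frac{n}{\lambda_0+5\delta}\ln\frac{c_0}\varepsilon
$$

*queries.*

## Appendix A

Here we deduce all the stated results from Proposition 2, whose proof occupies Appendix B.

**Proof of Proposition 1.** If some $a_t=0$, the error is zero. Otherwise $\operatorname{vol}(S_T)\le e^{-\lambda_0T}$, by (2). Let $x^*$ minimize $f$ on $Q$, and let $e^{-\lambda_0T/n}<\varepsilon\le1$. The set $(1-\varepsilon)x^*+\varepsilon Q\subseteq Q$ has volume $\varepsilon^n>\operatorname{vol}(S_T)$. Hence one of its points $y$ satisfies $\langle a_t,y-x_t\rangle>0$ for some $t<T$. By convexity,

$$
f(x_t)<f(y)\le(1-\varepsilon)\min_Qf+\varepsilon\max_Qf.
$$

Letting $\varepsilon\downarrow e^{-\lambda_0T/n}$ proves the first claim.

In the feasibility problem, $T$ unsuccessful queries imply $C\subseteq S_T$. Thus $\varepsilon^n\le e^{-\lambda_0T}$, which proves the second claim. ∎

**Proof of Theorem 1.** Suppose that $\bar x_s>\mu_s$ for all $s<t$; for $t=0$ this is vacuous. By (6), $S_t$ has the form in Proposition 2 with $b_j=f_\delta(x_{t-j})$. By (7),

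$$
b_j\ge(K+1)\mu_{t-j}=(K+1)\mu_te^{\lambda j/n}.
$$

Proposition 2 therefore gives

$$
\operatorname{vol}(S_t\cap\{\bar y\le\mu_t\})\le\pi_n\operatorname{vol}(S_t).\tag{8}
$$

Since $D(x_t;S_t)\ge d>\pi_n$, the halfspace $\{\bar y\le\mu_t\}$ cannot contain $x_t$. This completes the induction.

Now (7) gives $\operatorname{err}_T\ge\mu_T$. Also, every $y\in[0,\mu_T]^n$ satisfies

$$
y_i+K\bar y\le(K+1)\mu_T\le f_\delta(x_t)\qquad\text{for all } i \text{ and all } t<T.
$$

Hence $\operatorname{vol}(S_T)\ge\mu_T^n$. Both bounds follow from $K+1\le9/\delta$. ∎

**Proof of Theorem 2.** The upper bounds are Proposition 1, and the lower bound in (a) is Theorem 1.

For the lower bound in (b), take

$$
C=\{y\in Q:f_\delta(y)\le(K+1)\varepsilon\}\supseteq\varepsilon Q.
$$

If $x\in Q\setminus C$, the subgradient $a$ from Section 3.1 satisfies $\langle a,y-x\rangle\le f_\delta(y)-f_\delta(x)<0$ for all $y\in C$. It is therefore a valid answer of a separation oracle.

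Let $x_t$ be the first query that lies in $C$. The induction in the proof of Theorem 1 applies up to and including time $t$. With (7), it gives $\mu_t<\bar x_t\le\varepsilon$. Thus $t>(n/\lambda)\ln\{\delta/(9\varepsilon)\}$. ∎

**Proof of Corollary 1.** For each fixed $\delta$, the hypothesis of Theorem 2 holds for all large $n$. Take the indicated limits and then let $\delta\downarrow0$. The two named methods are $1/e$-deep and satisfy (2), so both the lower and the upper bounds apply to them. ∎

**Proof of Corollary 2.** The upper bound is (2). For the lower bound, take $\delta=4n^{-1/3}\le1/20$. Then $\pi_n=52e^{-6.4}<1/e$, so the volume bound of Theorem 1 applies to centroid cuts. ∎

**Proof of Proposition 3.** On the event that $\bar x_s>\mu_s$ for all $s<t$, inequality (8) holds. If $\bar x_t\le\mu_t$, then one of the $M$ sample points lies in $\{\bar y\le\mu_t\}$. This has conditional probability at most $M\pi_n$. Summing over $t<T$ shows that, with probability at least $1-MT\pi_n$, we have $\bar x_t>\mu_t$ for all $t<T$. The two bounds follow as in the proof of Theorem 1. ∎

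**Proof of Proposition 4.** Assume that $0\in\operatorname{int}G$. The oracle first cycles through the coordinate directions. It answers $\pm e_i$, with the sign chosen so that $0$ remains in $S_t$.

Suppose that $S_t$ has width $w$ in direction $e_i$. Comparison with two cones shows that every section orthogonal to $e_i$ has $(n-1)$-dimensional volume at most $n\operatorname{vol}(S_t)/w$. Both sides of the cut contain a fraction at least $d$ of the volume, so both have width at least $dw/n$. Each cycle therefore shrinks every coordinate width by a factor $1-d/n$ or less.

After finitely many steps, $S_t\subset\operatorname{int}G$. At this time $S_t=G\cap P$, where $P$ is an intersection of coordinate halfspaces. Since $P$ is convex, contains $0$, and does not meet $\partial G$, we have $S_t=P$. So $S_t$ is a box with nonempty interior, and it does not depend on $\varepsilon$.

Identify this box with $Q$ by an affine map, which preserves depth, and restart the clock. From now on, answer as in Section 3.1. For $0<\eta<1/2$, take the target $[\eta,2\eta]^n$. It lies in the interior of the box, so all the earlier answers were valid for it. By Theorem 1 and (7), as long as $\mu_t\ge2\eta$, the query $x_t$ lies outside the target and the answer separates it strictly. Any valid answers may be given afterwards.

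Hence at least $(n/\lambda)\ln\{\delta/(18\eta)\}$ queries are needed. In the original coordinates, the target contains a ball of radius $\ell\eta/2$, where $\ell$ is the shortest side of the box. Take $\eta=2\varepsilon/\ell$ and $c_0=\ell\delta/36$. ∎

## Appendix B

We prove Proposition 2 by comparing the slices of $S$ at levels $m$ and $qm$. Throughout, put

$$
q=1+\frac\delta K,\qquad c=1-3\delta,\qquad h=\frac{K\lambda}{n},
$$

and let $0<m\le q\mu$.

### B.1. The slices

The slice $S\cap\{\bar y=m\}$ coincides with the same slice of the box $\prod_i[0,u_i(m)]$, where

$$
u_i(m)=\min\bigl(\{1\}\cup\{b_j-Km:i_j=i\}\bigr).
$$

The hypothesis on $b_j$ gives

$$
b_j-Km\ge\mu\bigl\{(K+1)(1+\lambda j/n)-K-\delta\bigr\}\ge\mu(1-\delta)(1+hj).
$$

In particular, all the $u_i(m)$ are positive. We also have $\mu\ge(1-\delta)m$ and $Km\le1$. Since $(1-\delta)^3\ge c$, every $r\ge(1-\delta)/m$ satisfies

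$$
r(b_j-Km)\ge c(1+hj),\qquad r\ge(1-\delta)K.\tag{9}
$$

Let $I(m)$ be the set of indices $i$ such that $u_i(m)=b_j-Km$ for some $j$ with $i_j=i$. Distinct elements of $I(m)$ correspond to distinct $j$. Hence, for every nonincreasing $\varphi\ge0$ and every $r\ge(1-\delta)/m$,

$$
\sum_{i\in I(m)}\varphi(ru_i(m))\le\sum_{j\ge1}\varphi\bigl(c(1+hj)\bigr)\le\frac{n}{cK\lambda}\int_c^\infty\varphi(z)\,dz.\tag{10}
$$

For $i\notin I(m)$ we have $u_i(m)=1$.

### B.2. An exponential representation

For $r>0$, define

$$
\Phi(m,r)=nrm+\sum_{i=1}^n\ln\int_0^{u_i(m)}e^{-ry}\,dy,\qquad \Phi(m)=\inf_{r>0}\Phi(m,r).
$$

Let $Y_1,\dots,Y_n$ be independent, with $Y_i$ having density proportional to $e^{-ry}$ on $[0,u_i(m)]$. Then $\Phi(m,r)$ is convex in $r$, and $\partial_r\Phi(m,r)=nm-\sum_iEY_i$.

**Lemma B.1.** *The infimum defining $\Phi(m)$ is attained at some $r(m)\in[(1-\delta)/m,\,1/m]$. At this value, $\sum_iEY_i=nm$.*

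**Proof.** Let $\psi(z)=z/(e^z-1)$. Then

$$
EY_i=\frac{1-\psi(ru_i(m))}{r}.
$$

At $r=1/m$, the sum of these means is at most $nm$.

The function $\psi$ is decreasing, satisfies $\psi(z)\le2/z$, and has integral $\pi^2/6$ over $(0,\infty)$. At $r=(1-\delta)/m$, (9) and (10) therefore give

$$
\sum_i\psi(ru_i(m))\le\frac nK\left(\frac2{1-\delta}+\frac{\pi^2}{6c\lambda}\right)\le\frac{8n}K=\delta n.
$$

Here we used $\delta\le0.05$, $c\ge0.85$ and $\lambda\ge0.45$. At this value of $r$, the sum of the means is at least $n(1-\delta)/r=nm$. The lemma follows by continuity and convexity. ∎

Define the slice density

$$
g(m)=n\int_{\mathbb R^{n-1}}\mathbf 1_S\Bigl(y_1,\dots,y_{n-1},\,nm-\sum_{i<n}y_i\Bigr)\,dy_1\cdots dy_{n-1}.
$$

By Fubini's theorem, $\operatorname{vol}(S\cap\{\bar y\le v\})=\int_0^vg(m)\,dm$.

**Lemma B.2.** *For $0<m\le q\mu$,*

$$
0.118\,\frac{\sqrt n\,e^{\Phi(m)}}m\le g(m)\le6.1\,\frac{\sqrt n\,e^{\Phi(m)}}m.
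$$

**Proof.** Take $r=r(m)$. On the slice in question, the joint density of $(Y_1,\dots,Y_n)$ is the constant $e^{-\Phi(m)}$. Thus

$$
g(m)=n\,e^{\Phi(m)}p(nm),\tag{11}
$$

where $p$ is the density of $\sum_iY_i$. This density is log-concave, being a convolution of log-concave densities. Its mean is $nm$, by Lemma B.1.

The density of $Y_i$ has maximum $r/(1-e^{-ru_i(m)})$, and $ru_i(m)\ge0.85$ by (9). Lemma C.1 gives

$$
\frac1{6.1\,r}\le\frac{1-e^{-0.85}}{\sqrt{12}\,r}\le\sqrt{\operatorname{Var}Y_i}\le\frac1r.
$$

By Lemma B.1, the standard deviation $\sigma$ of $\sum_iY_i$ therefore lies between $\sqrt n\,m/6.1$ and $\sqrt n\,m/0.95$. Lemma C.1 also gives $1/(8\sigma)\le p(nm)\le1/\sigma$. Substitute these bounds in (11). ∎

### B.3. Growth of the slice volume

**Lemma B.3.** *For $0<m\le\mu$, we have $\Phi(qm)-\Phi(m)\ge n\delta^3/10$.*

**Proof.** Each $u_i$ is concave, and $u\mapsto\ln\int_0^ue^{-ry}\,dy$ is concave and increasing. Hence $\Phi(\cdot,r)$ is concave for each $r$, and so is $\Phi$.

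Fix $m\le q\mu$ and put $r=r(m)$. For $0<m'<m$,

$$
\Phi(m)-\Phi(m')\ge\Phi(m,r)-\Phi(m',r).
$$

The left derivative of $u_i$ at $m$ is $0$ or $-K$, and it is $0$ unless $i\in I(m)$. Taking left derivatives in the last display gives

$$
\Phi'_-(m)\ge nr-Kr\sum_{i\in I(m)}\frac1{e^{ru_i(m)}-1}.
$$

Apply (10) with $\varphi(z)=1/(e^z-1)$, and then Lemmas C.2 and B.1:

$$
\Phi'_-(m)\ge nr\left(1-\frac1{c\lambda}\int_c^\infty\frac{dz}{e^z-1}\right)\ge nr\delta\ge\frac{n\delta(1-\delta)}m.
$$

The function $\Phi$ is continuous on $(0,q\mu]$, since by Lemma B.1 the infimum may locally be taken over a compact set. Integrating from $m$ to $qm$, for $m\le\mu$, we obtain

$$
\Phi(qm)-\Phi(m)\ge n\delta(1-\delta)\ln(1+\delta^2/8)\ge n\delta^3/10.\qquad∎
$$

### B.4. Proof of Proposition 2

Use Lemma B.2, a change of variables, Lemma B.3, and then Lemma B.2 again:

$$
\begin{aligned}
\operatorname{vol}(S)&\ge\int_0^{q\mu}g(m)\,dm\ \ge\ 0.118\sqrt n\int_0^{\mu}e^{\Phi(qm)}\,\frac{dm}m\\
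&\ge0.118\,e^{n\delta^3/10}\sqrt n\int_0^{\mu}e^{\Phi(m)}\,\frac{dm}m\\
&\ge\frac{0.118}{6.1}\,e^{n\delta^3/10}\operatorname{vol}(S\cap\{\bar y\le\mu\}).
\end{aligned}
$$

Since $6.1/0.118<52$, the proposition follows. ∎

## Appendix C

**Lemma C.1.** *Let $p$ be a log-concave probability density on $\mathbb R$, with mean $v$ and standard deviation $\sigma$. Then*

$$
\frac1{\sqrt{12}\,\sigma}\le\sup p\le\frac1\sigma,\qquad p(v)\ge\frac1{8\sigma}.
$$

**Proof.** The upper bound on $\sup p$ and the lower bound on $p(v)$ are Lemma 5.5 of Lovász and Vempala [10], after rescaling. For the remaining bound, note that among densities bounded by $L$, the second moment about $v$ is smallest for the uniform density on the interval of length $1/L$ centered at $v$. Hence $\sigma^2\ge1/(12L^2)$. ∎

**Lemma C.2.** *If $0\le\delta\le1/20$ and $c=1-3\delta$, then*

$$
\frac1c\int_c^\infty\frac{dz}{e^z-1}\le(1-\delta)(\lambda_0+5\delta).
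$$

**Proof.** The left-hand side equals

$$
\int_1^\infty\frac{dz}{e^{(1-3\delta)z}-1}=-\frac{\ln(1-e^{-c})}c.
$$

The first expression is positive, increasing and convex in $\delta$. The same is true of $1/(1-\delta)$, so their product is convex. At $\delta=0$ the product equals $\lambda_0$. At $\delta=1/20$ it equals

$$
-\frac{\ln(1-e^{-0.85})}{0.85\cdot0.95}<0.70<\lambda_0+\frac14.
$$

By convexity, it is at most $\lambda_0+5\delta$ on the whole interval. ∎
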